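\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\hR}{{\widehat R}{}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Limits at the Euclidean boundary of a fine domain]
{A Fatou-Na{\"\i}m-Doob theorem at the Euclidean boundary of a fine domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a fine domain in $\RR^n$ ($n\ge2$). We prove that, almost
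everywhere for harmonic measure, the limit in the Fatou-Na{\"\i}m-Doob
theorem is also attained in two Euclidean senses: in spherical means weighted
by the Green function, and outside a set with convergent Wiener series in
cones defined by the Green function. There are at most two limit values at a
boundary point. No geometric hypothesis is imposed on $U$. Three examples
show that the theorem is sharp.
\end{abstract}
\maketitle

\section{Introduction}

The theorem of Fatou, Na{\"\i}m and Doob describes the boundary behaviour of
positive superharmonic functions on any Greenian domain, see \cite{Na} and
\cite[1.XII.19]{Do}. El Kadiri and Fuglede \cite{EF1} carried it over to fine
potential theory. They constructed the minimal Martin boundary $\Delta_1$ of a
fine domain $U$ and proved that a quotient $u/v$ of positive finely
superharmonic functions has the minimal-fine limit $d\mu_u/d\mu_v$ at
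$\mu_v$-almost every point of $\Delta_1$. Here $\mu_u$ and $\mu_v$ represent
the invariant parts of $u$ and $v$. Their theory was developed further in
\cite{EF2}, \cite{EF3} and \cite{AEE}.

The price of this generality is that neither the boundary points nor the mode
of approach are described in Euclidean terms. Euclidean limit theorems are
known for half-spaces \cite{LF}, \cite{BD}, for Lipschitz domains \cite{HW},
for NTA domains \cite{JK}, and for similar classes in which a boundary Harnack
principle is available. In a fine domain even the interior Harnack inequality
fails.

In this article we show that, at almost every point for harmonic measure, the
conclusion of the Fatou-Na{\"\i}m-Doob theorem can nevertheless be strengthened
to Euclidean convergence in every fine domain. The main result is Theorem
\ref{main}. As far as we know it is new also for usual domains.

\medskip
\centerline{*****}
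\medskip

We describe the result for $v=1$. Let $g$ be the Green function of $U$ with
pole $x_0$, extended by $0$, and let $\omega$ be the harmonic measure at $x_0$.
Write $M(f;\xi,r)$ for the mean of $f$ over the sphere $|x-\xi|=r$, and put
$m(\xi,r)=M(g;\xi,r)$. The role of the Stolz cones is taken over by the
\emph{Green cones}
\begin{equation}\label{cone}
\Gamma_{\delta,\lambda}(\xi)
=\{x\in U: g(x)>\delta\,m(\xi,\lambda|x-\xi|)\}.
\end{equation}
There is a fixed partition $U=U^+\cup U^-$ with the following property. Let
$u\ge0$ be finely superharmonic and finite at $x_0$. For $\omega$-almost every
$\xi$ there is a function $L_\xi$, constant on $U^+$ and on $U^-$, such that
$$
\lim_{r\to0}\frac{M(g\,|u-L_\xi|^p;\xi,r)}{M(g;\xi,r)}=0\qquad(0<p<1),
$$
and such that $\{|u-L_\xi|>\eps\}\cap\Gamma_{\delta,\lambda}(\xi)$ has a
convergent Wiener series at $\xi$ for all $\eps,\delta>0$ and $\lambda>1$. For
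$n\ge3$ the latter means that $u-L_\xi$ has the ordinary fine limit $0$ within
each Green cone. For small $\delta$ the cones are non-thin at $\xi$. The values
of $L_\xi$ are those of $d\mu_u/d\mu_1$ at the one or two Martin points lying
over $\xi$.

For a general denominator $v$ the theorem holds on the part of $\mu_v$ which is
absolutely continuous with respect to $\mu_1$. Examples \ref{ex1}--\ref{ex3}
show that it fails on the singular part, for $p=1$, and (when $n\ge3$) for
$\lambda=1$. We leave open the case $\lambda=1$ in the plane.

We use the theorem of \cite{EF1} as an input. What has to be proved is that a
minimal-thin set is small in the Euclidean sense. This is false at individual
points, but true almost everywhere. The proof rests on the swept function
$\hR_g^E$, whose use as a test for minimal thinness goes back to Na{\"\i}m
\cite{Na}. We compare it with $g$ by Jensen's formula, a device related to that
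of Sodin \cite{So}, and we sum the Wiener series by an estimate in the spirit
of the Marcinkiewicz integral.

For usual domains, the fact that almost no boundary point has three sides is
due to Tsirelson \cite{Ts}. It had been conjectured by Bishop \cite{Bi} and
proved in the plane in \cite{Bi} and \cite{EFS}. We need it for fine domains
and include a proof. Its final step, a blow-up followed by unique continuation,
is taken from Tolsa and Volberg \cite{TV}.

\medskip
{\bf Notations}: As in \cite{EF1}, $U$ is a regular fine domain in a Greenian
domain $\Omega\subset\RR^n$, $n\ge2$. (Any fine domain becomes regular upon
adding a polar set, and $U=\Omega$ is allowed.) We write $\cS(U)$ for the cone
of finely superharmonic functions $\ge0$, $K$ for the Martin kernel, $\cF(Y)$
for the minimal-fine filter at $Y\in\Delta_1$, $\hR_u^E$ for sweeping relative
to $U$, and $b(E)$ for the set of points at which $E$ is non-thin. The Green
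kernels $G_U$ are normalized by $-\Delta G_\Omega(.,y)=\eps_y$. We fix
$x_0\in U$ and put $g=G_U(.,x_0)$. Functions on $U$ are extended by $0$ when
integrated, and $M$ is an upper integral if necessary. The open ball with
centre $\xi$ and radius $r$ is $B(\xi,r)$. The letters $c,C$ denote positive
constants.

\section{Minimal thinness and spherical means}

We shall use the following known results.

\smallskip
(A) (\cite{F1}, \cite{F2}, \cite[Lemma 2.3]{EF1}.) For $E\subset U$ and
$x\in U$ there is a measure $\nu_x^E$ on $U\cap b(E)$ such that
$\hR_u^E(x)=\int u\,d\nu_x^E$ for all $u\in\cS(U)$. It equals $\eps_x$ if
$x\in b(E)$, and otherwise it charges no polar set. The set $E\setminus b(E)$
is polar. Both $G_U(x,y)$ and $\hR_{G_U(.,y)}^E(x)$ are symmetric in $x,y$.

(B) (\cite{F3}, \cite[Lemma 4.2]{EF1}.) The fine potentials are the functions
$G_U\tau\not\equiv+\infty$, where $\tau$ is a measure on $U$. For
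$Y\in\Delta_1$ the function $\hR_{K(.,Y)}^E$ is a fine potential if $E$ is
minimal-thin at $Y$, and equals $K(.,Y)$ if not. The filter $\cF(Y)$ consists
of the complements of the minimal-thin sets.

(C) (\cite[Theorem 4.5]{EF1}.) If $u,v\in\cS(U)$ and $v\ne0$, then $u/v$ tends
to $(d\mu_u/d\mu_v)(Y)$ along $\cF(Y)$ for $\mu_v$-a.e.\ $Y\in\Delta_1$.

(D) (\cite[\S14]{F1}, \cite{F2}.) Let $\omega^y$ be the harmonic measure of $U$
at $y\in U$, that is, the exit distribution in $\RR^n$ of Brownian motion. It
has mass $\le1$, is carried by $\RR^n\setminus U$, and charges no polar set.
For bounded Borel $\phi$ the function $H\phi(y)=\int\phi\,d\omega^y$ is finely
harmonic on $U$, and Dynkin's formula holds:
\begin{equation}\label{dynkin}
H\phi(y)-\phi(y)=\int_UG_U(x,y)\Delta\phi(x)\,dx,
\qquad\phi\in C_c^\infty(\RR^n).
\end{equation}

\begin{lemma}\label{proj}
There is a Borel map $\Pi:\Delta_1\to\RR^n\cup\{\infty\}$ such that $\cF(Y)$
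converges to $\Pi(Y)$ for $\mu_1$-a.e.\ $Y$. For $y\in U$ and Borel sets
$A\subset\RR^n$ we have
\begin{equation}\label{push}
\omega^y(A)=\int_{\Pi^{-1}(A)}K(y,Y)\,d\mu_1(Y).
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\phi\in C_c^\infty(\RR^n)$. The invariant function $H\phi$ is bounded,
so its representing measure has a bounded density $\phi^*$ with respect to
$\mu_1$ \cite[Lemma 2.2]{EF1}. By \eqref{dynkin}, $H\phi-\phi$ is a difference
of finite fine potentials. Hence (C) shows that $\phi$ tends to $\phi^*(Y)$
along $\cF(Y)$ for $\mu_1$-a.e.\ $Y$. Let $\phi$ run through a countable set
whose span is dense in $C_0(\RR^n)$. It follows that $\cF(Y)$ converges a.e.\
to a point $\Pi(Y)$, and that $\phi^*=\phi\circ\Pi$ a.e. This gives
\eqref{push} and allows us to choose $\Pi$ Borel.
\end{proof}

Put $\omega=\omega^{x_0}$, and let $\mu$ be the restriction of
$K(x_0,.)\mu_1$ to $\Pi^{-1}(\RR^n)$. On this set $\mu$ and $\mu_1$ have the
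same null sets. We disregard $\Pi^{-1}(\infty)$, which is $\mu_1$-null if $U$
is bounded or $n=2$. By \eqref{push} there is a disintegration
$$\mu=\int\mu^\xi\,d\omega(\xi),$$
where $\mu^\xi$ is a probability measure on $\Pi^{-1}(\xi)$.

By \eqref{dynkin}, $\Delta g=\omega-\eps_{x_0}$ in $\RR^n$. Moreover, $g$ is
finely continuous except at the irregular points of $\partial\Omega$. After a
modification on this polar set, $g$ is therefore subharmonic on
$\RR^n\setminus\{x_0\}$, and $g=0$ $\omega$-a.e. For $0<r<R<|z-x_0|$ the
formulas of Poisson and Jensen give
\begin{equation}\label{basic}
\sup_{B(z,r)}g\le C\,m(z,R),\qquad
\frac{\omega(B(z,r))}{r^{n-2}}\le C\bigl(m(z,R)-m(z,r)\bigr),
\end{equation}
with $C$ depending only on $n$ and $R/r$. For a measure $\tau$ write
$$J(\tau;\xi,r)=\frac1{|S^{n-1}|}\int_0^r\tau(B(\xi,t))\,t^{1-n}\,dt.$$
If $g(\xi)=0$ and $r<|\xi-x_0|$, then $m(\xi,r)=J(\omega;\xi,r)$.

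\begin{lemma}\label{jensen}
Let $\nu$ be a finite measure on $U$ such that $s=G_U\nu\le g$, and put
$\omega^\nu=\int\omega^y\,d\nu(y)$. Then $\Delta s=\omega^\nu-\nu$ in $\RR^n$.
If $B=B(\xi,r)$ with $r<|\xi-x_0|$, and $P_B$ is the Poisson integral, then
\begin{equation}\label{pj}
s\le P_Bs+G_B\nu\quad\text{q.e.\ in }B.
\end{equation}
If in addition $g(\xi)=0$ and $\omega^\nu\le\omega$, then
\begin{equation}\label{mean}
M(s;\xi,r)=J(\omega^\nu;\xi,r)-J(\nu;\xi,r).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows by integrating \eqref{dynkin}. Near $\overline B$,
therefore, $s$ agrees Lebesgue a.e.\ with a difference of superharmonic
functions having the Riesz measures $\nu$ and $\omega^\nu$. The function $s$ is
finely continuous on $U$. It is continuous at every zero of $g$, since
$0\le s\le g$ and $g$ is u.s.c. Thus $s$ is finely continuous q.e., and the
agreement holds q.e. The Riesz decomposition in $B$ now gives \eqref{pj}.
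Jensen's formula between the radii $r'$ and $r$ gives \eqref{mean} as $r'\to0$,
because $M(s;\xi,r')\le m(\xi,r')\to0$.
\end{proof}

Let $E\subset U$ with $x_0\notin b(E)$, and write $\nu_E=\nu_{x_0}^E$ and
$s_E=\hR_g^E$. By the symmetry in (A), $s_E=G_U\nu_E$. Define
$$h_E(Y)=\frac{\hR_{K(.,Y)}^E(x_0)}{K(x_0,Y)},\qquad
\rho_E(\xi)=\int h_E\,d\mu^\xi.$$
These functions are defined a.e.\ and take values in $[0,1]$. Integrating
\eqref{push} with respect to $\nu_E$ (see \cite[Remark 3.4]{EF1} for the
measurability of $K$), we find
\begin{equation}\label{rho}
\omega^{\nu_E}=\rho_E\,\omega,\qquad
\int\rho_E\,d\omega\le\nu_E(U)=\hR_1^E(x_0).
\end{equation}
The measures $\nu_E$ and $\omega$ are mutually singular. By the differentiation
theorem for Radon measures \cite[Chapter 2]{Ma}, $\omega$-a.e.\ $\xi$ satisfies
\begin{equation}\label{leb}
\int_{B(\xi,t)}|\rho_E-\rho_E(\xi)|\,d\omega+\nu_E(B(\xi,t))
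=o\bigl(\omega(B(\xi,t))\bigr)\quad(t\to0).
\end{equation}
In view of \eqref{mean} this implies
\begin{equation}\label{ratio}
\lim_{r\to0}\frac{M(s_E;\xi,r)}{m(\xi,r)}=\rho_E(\xi)
\quad\text{for $\omega$-a.e. }\xi.
\end{equation}

\begin{definition}
The \emph{upper Green density} of $E\subset U$ at $\xi$ is
$$\overline d_\xi(E)=\limsup_{r\to0}\frac{M(g1_E;\xi,r)}{m(\xi,r)}.$$
We write $d_\xi(E)$ if the limit exists. We denote by $E^*$ the set of points
of $\Delta_1$ at which $E$ is not minimal-thin, and we put
$E[j]=E\cap\{g<1/j\}$.
\end{definition}

Note that $x_0\notin b(E[j])$. If $g(\xi)=0$, then $E$ and $E[j]$ coincide in a
Euclidean neighborhood of $\xi$.

\begin{prop}\label{dens}
For any set $E\subset U$ and $\omega$-a.e.\ $\xi$,
$$\overline d_\xi(E)\le\lim_{j\to\infty}\rho_{E[j]}(\xi)=\mu^\xi(E^*).$$
\end{prop}

\begin{proof}
The inequality follows from \eqref{ratio}, because $g1_E\le s_{E[j]}$ q.e.\
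near $\xi$. For the equality it suffices to show that $h_{E[j]}$ decreases to
$1_{E^*}$ $\mu$-a.e. We may suppose that $K(x_0,Y)<+\infty$ and, by (C), that
the fine potential $g$ tends to $0$ along $\cF(Y)$. If $Y\in E^*$, then no
$E[j]$ is minimal-thin at $Y$, so $h_{E[j]}(Y)=1$. If $Y\notin E^*$, then
$\hR_{K(.,Y)}^E=G_U\tau$ with $\int g\,d\tau\le K(x_0,Y)$. This potential equals
$K(.,Y)$ on $U\cap b(E)$, which carries $\nu_{E[j]}$. Hence
$$\hR_{K(.,Y)}^{E[j]}(x_0)=\int G_U\tau\,d\nu_{E[j]}=\int s_{E[j]}\,d\tau
\le\int\min(g,1/j)\,d\tau,$$
and the right side tends to $0$.
\end{proof}

\section{Green cones and the two sides of a boundary point}

Let $\capa(.,B)$ be the outer Green capacity relative to a ball $B$. Fix $q>1$
and put $r_k=q^{-k}$. For a given point $\xi$ write $B_k=B(\xi,r_k)$ and
$A_k=\{r_{k+2}<|x-\xi|\le r_{k+1}\}$. The \emph{Wiener series} of a set $E$ is
$$W(E,\xi)=\sum_{k\ge0}r_k^{2-n}\capa(E\cap A_k,B_k).$$
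Its convergence does not depend on $q$. For $n\ge3$ it converges if and only if
$E$ is thin at $\xi$, by Wiener's criterion. For all $n\ge2$ it diverges if $E$
has positive upper Lebesgue density at $\xi$.

The next lemma replaces the doubling property of harmonic measure, which is not
available here.

\begin{lemma}\label{marc}
Let $\nu$ be a finite measure on $U$ and let $\theta>0$. For $\omega$-a.e.\
$\xi$,
$$\sum_k\frac{\nu\bigl(B(\xi,r_k)\cap\{g>\theta\,m(\xi,qr_k)\}\bigr)}
{r_k^{n-2}\,m(\xi,qr_k)}<+\infty.$$
\end{lemma}

\begin{proof}
Fix $k_0$ and let $Z=\{\xi\in\supp\omega:|\xi-x_0|>2qr_{k_0}\}$. We show that
the sum over $k\ge k_0$ is $\omega$-integrable over $Z$. For $y\in U$ put
$t=g(y)$ and
$$Z_k=\{\xi\in Z\cap B(y,r_k):m(\xi,qr_k)<t/\theta\}.$$
By \eqref{basic}, $m(\xi,qr_k)\ge ct$ for $\xi\in Z_k$. By Fubini's theorem it
is therefore enough to prove
\begin{equation}\label{sum}
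\sum_{k\ge k_0}r_k^{2-n}\omega(Z_k)\le Ct,\qquad C=C(n,q,\theta).
\end{equation}
The set $Z_k$ is covered by a bounded number of balls of radius $r_k$ centred
in $Z_k$. So the second inequality in \eqref{basic} shows that each single term
in \eqref{sum} is at most $Ct$.

Let $l\ge k_0$ be the first index with $Z_l\ne\varnothing$. The first
inequality in \eqref{basic}, at a point of $Z_l$ and with the radii
$(1+q)r_l/2$ and $qr_l$, shows that $g\le Ct$ on $B(y,(q-1)r_l/2)$. Choose
$N=N(q)\ge1$ with $q^{-N}<(q-1)/2$. Applying the second inequality at $y$, we
get
$$\sum_{k>l+N}\frac{\omega(B(y,r_k))}{r_k^{n-2}}
\le C\sum_{k>l+N}\bigl(m(y,r_{k-1})-m(y,r_k)\bigr)
\le C\,m(y,r_{l+N})\le Ct.$$
At most $N+1$ non-zero terms of \eqref{sum} remain.
\end{proof}

\begin{prop}\label{wiener}
Let $E\subset U$. For $\omega$-a.e.\ $\xi$ such that $\mu^\xi(E^*)=0$ we have
$W(E\cap\Gamma_{\delta,\lambda}(\xi),\xi)<+\infty$ for all $\delta>0$ and
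$\lambda>1$.
\end{prop}

\begin{proof}
Near $\xi$ the cones \eqref{cone} shrink when $\delta$ or $\lambda$ increases.
Hence countably many pairs $(\delta,\lambda)$ suffice, and we fix one. Take
$q=\lambda^{1/3}$ and $\theta=\delta/3$. Let $\xi$ be a zero of $g$ with
$\mu^\xi(E^*)=0$ at which Proposition \ref{dens} holds for $E$, and at which
\eqref{ratio} and Lemma \ref{marc} hold for all $E[j]$ and $\nu_{E[j]}$. Write
$m_k=m(\xi,qr_k)$ and $E_k=E\cap\Gamma_{\delta,\lambda}(\xi)\cap A_k$. For large
$k$ we have $g>\delta m_k$ on $E_k$.

There is $C_0=C_0(n,q)$ such that $P_{B_k}f\le C_0M(f;\xi,r_k)$ on $A_k$ for
$f\ge0$. Choose $j$ with $C_0\rho_{E[j]}(\xi)<\theta$, and put $\nu=\nu_{E[j]}$
and $s=G_U\nu$. For large $k$ we then have $s=g$ q.e.\ on $E_k$, and
$P_{B_k}s\le\theta m_k$ on $A_k$.

Let $\nu'$ be the restriction of $\nu$ to $F=\{x\in U:g(x)\le\theta m_k\}$, and
let $\nu''=\nu-\nu'$. Since $\nu'$ charges no polar set, it is carried by
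$b(F)$. So (A) gives
$$\hR_{G_U\nu'}^F(x)=\int\hR_{G_U(.,x)}^F\,d\nu'=G_U\nu'(x).$$
But $G_U\nu'\le g\le\theta m_k$ on $F$, and hence $G_U\nu'\le\theta m_k$ on all
of $U$. Applying \eqref{pj} to $G_U\nu''\le s$, we obtain q.e.\ on $E_k$
$$3\theta m_k<s=G_U\nu'+G_U\nu''\le2\theta m_k+G_{B_k}\nu''.$$
The standard estimate $\capa(\{G_B\tau>a\},B)\le\tau(B)/a$ now yields
$$\capa(E_k,B_k)\le\frac{\nu(B_k\cap\{g>\theta m_k\})}{\theta m_k},$$
and Lemma \ref{marc} completes the proof.
\end{proof}

We turn to the measures $\mu^\xi$. For $\omega$-a.e.\ $\xi$ we have
$\liminf_{r\to0}r^{-n}\omega(B(\xi,r))>0$, as for any Radon measure, and so
$m(\xi,r)\ge cr^2$ for small $r$. By iteration this forces
\begin{equation}\label{doubling}
\liminf_{r\to0}\frac{m(\xi,ar)}{m(\xi,r)}\le a^2\quad\text{for every }a>1.
\end{equation}

For a Borel set $A\subset\Delta_1$ put
$$u_A=\int_AK(.,Y)\,d\mu_1(Y),\qquad V_A=\{u_A>1/2\}.$$
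Disjoint sets $A$ give disjoint sets $V_A$. By (C), $u_A$ has the minimal-fine
limit $1_A$ a.e. Thus $V_A\in\cF(Y)$ for a.e.\ $Y\in A$, and
$U\setminus V_A\in\cF(Y)$ for a.e.\ $Y\notin A$. Proposition \ref{dens},
applied to $V_A$ and to its complement, gives
\begin{equation}\label{side}
d_\xi(V_A)=\mu^\xi(A)=\lim_j\rho_{V_A[j]}(\xi)\quad\text{for $\omega$-a.e. }\xi.
\end{equation}

\begin{prop}\label{two}
For $\omega$-a.e.\ $\xi$ the measure $\mu^\xi$ is carried by at most two
points.
\end{prop}

\begin{proof}
Since $\Delta_1$ has a countable base, it suffices to prove the following. For
any partition of $\Delta_1$ into Borel sets $X_1,X_2,X_3$, one of the numbers
$\alpha_i=\mu^\xi(X_i)$ vanishes for a.e.\ $\xi$. Suppose not, and put
$V_i=V_{X_i}$. Choose a zero $\xi$ of $g$ with $\alpha_1\alpha_2\alpha_3>0$ at
which \eqref{doubling} holds, \eqref{side} holds for the $X_i$, and
\eqref{leb} holds for all $V_i[j]$.

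Take $t_l\to0$ with $m(\xi,4t_l)\le17\,m(\xi,t_l)$. For a function $f$ write
$$f^l(z)=f(\xi+t_lz)/m(\xi,t_l),\qquad z\in D=B(0,3).$$
By \eqref{basic}, the functions $g^l$ and the masses $(\Delta g^l)(D)$ are
uniformly bounded. Put $s_{ij}=s_{V_i[j]}$ and
$\eta_{ij}=\rho_{V_i[j]}(\xi)-\alpha_i$, so that $\eta_{ij}\downarrow0$ as
$j\to\infty$. Near $\xi$ we have $g1_{V_i}\le s_{ij}\le g$ q.e.\ and
$$\Delta(s_{ij}-\alpha_ig)=(\rho_{V_i[j]}-\alpha_i)\,\omega-\nu_{V_i[j]}.$$
From \eqref{leb}, \eqref{ratio} and \eqref{side} it follows that
$$\limsup_{l\to\infty}\Bigl(\|s_{ij}^l-(g1_{V_i})^l\|_{L^1(D)}
+|\Delta(s_{ij}^l-\alpha_ig^l)|(D)\Bigr)\le C\eta_{ij}.$$
If $j=j(l)$ tends to $\infty$ slowly enough, the expression in parentheses
tends to $0$.

Uniformly bounded functions whose Laplacians have bounded total variation form
a relatively compact set in $L^1(D)$. Along a subsequence, therefore, $g^l\to w$
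and $s_{i,j(l)}^l\to w_i$ in $L^1(D)$, and then also $(g1_{V_i})^l\to w_i$. The
functions $w_i-\alpha_iw$ are harmonic, and $w_iw_k=0$ a.e.\ for $i\ne k$.
Moreover $\int_Dw_i>0$, because $d_\xi(V_i)=\alpha_i$ and $m(\xi,.)$ is
increasing. Now $w_1/\alpha_1-w_2/\alpha_2$ is harmonic and vanishes a.e.\ on
$\{w_3>0\}$, a set of positive measure. It therefore vanishes identically.
Since $w_1w_2=0$, this gives $w_1=0$, a contradiction.
\end{proof}

\begin{theorem}\label{sides}
There are a Borel set $\Delta_0\subset\Pi^{-1}(\RR^n)$ carrying $\mu$, a
partition $U=U^+\cup U^-$, and sets $U_Y\in\cF(Y)$ for $Y\in\Delta_0$, such that
the following holds for $Y\in\Delta_0$ and $\xi=\Pi(Y)$.

{\rm(a)} The set $\Delta_0\cap\Pi^{-1}(\xi)$ carries $\mu^\xi$. Either it is
$\{Y\}$ and $U_Y=U$, or it consists of two points $Y,Y'$ and
$\{U_Y,U_{Y'}\}=\{U^+,U^-\}$.

{\rm(b)} $d_\xi(U_Y)=\mu^\xi(\{Y\})>0$.

{\rm(c)} For each $\lambda>1$ and all small $\delta>0$, the set
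$U_Y\cap\Gamma_{\delta,\lambda}(\xi)$ has positive upper Lebesgue density at
$\xi$.
\end{theorem}

\begin{proof}
Take a Borel injection $\iota:\Delta_1\to[0,1]$ and let $A$ be the Borel set of
those $Y\in\Pi^{-1}(\RR^n)$ for which $\mu^{\Pi(Y)}(\{\iota>\iota(Y)\})=0$. If
$\mu^\xi$ is carried by at most two points, then $A$ contains exactly one of
its atoms. Put $U^+=V_A$ and $U^-=U\setminus V_A$. A given $\mu$-null set
contains no atom of $\mu^\xi$ for a.e.\ $\xi$. Let $\Delta_0$ be the set of
atoms of the $\mu^\xi$, where $\xi$ runs through a suitable Borel set of full
measure. Then (a), (b) and $U_Y\in\cF(Y)$ follow from Proposition \ref{two},
from \eqref{side} and from the remarks preceding \eqref{side}.

For (c), write $\alpha=\mu^\xi(\{Y\})$. By \eqref{doubling} there are
arbitrarily small $t$ with $m(\xi,3\lambda t)\le10\lambda^2m(\xi,t)$. On each
sphere $|x-\xi|=r$ with $t\le r\le2t$ we have $g\le C\,m(\xi,t)$, while the mean
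of $g1_{U_Y}$ is at least $\alpha\,m(\xi,t)/2$. So the points of $U_Y$ where
$g>\alpha\,m(\xi,t)/4$ fill a fixed fraction of the sphere. They belong to
$\Gamma_{\delta,\lambda}(\xi)$ if $\delta\le\alpha/(40\lambda^2)$.
\end{proof}

\section{The Fatou-Na{\"\i}m-Doob theorem at the Euclidean boundary}

We keep the notation of Theorem \ref{sides}. The quotient $u/v$ is given the
value $0$ on the polar set where it is undefined. We denote by $\mu_v^a$ the
part of $\mu_v$ which is absolutely continuous with respect to $\mu_1$. It
equals $\mu_v$ if, for example, $v$ is bounded.

\begin{theorem}\label{main}
Let $u,v\in\cS(U)$ with $v\ne0$. For $\mu_v^a$-a.e.\ $Y\in\Delta_0$ the
following holds, with $\xi=\Pi(Y)$ and $L=(d\mu_u/d\mu_v)(Y)$. For every
$\eps>0$ the set
$$E_\eps=\{x\in U_Y:|u(x)/v(x)-L|>\eps\}$$
is minimal-thin at $Y$, and moreover:

{\rm(i)} $d_\xi(E_\eps)=0$.

{\rm(ii)} $W(E_\eps\cap\Gamma_{\delta,\lambda}(\xi),\xi)<+\infty$ for all
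$\delta>0$ and $\lambda>1$. For $n\ge3$, therefore, $u/v$ has the ordinary fine
limit $L$ at $\xi$ within $U_Y\cap\Gamma_{\delta,\lambda}(\xi)$.

{\rm(iii)} If $v=1$ and $u(x_0)<+\infty$, then for $0<p<1$
$$M\bigl(g\,|u-L|^p\,1_{U_Y};\xi,r\bigr)=o\bigl(m(\xi,r)\bigr)\quad(r\to0).$$
\end{theorem}

By Theorem \ref{sides} (b) and (c), each of (i), (ii) and (iii) determines $L$
uniquely.

\begin{proof}
Consider the countably many sets $V\cap\{u/v\notin I\}$, where $V$ is $U$,
$U^+$ or $U^-$ and $I$ is an open interval with rational endpoints. Outside an
$\omega$-null set, Propositions \ref{dens} and \ref{wiener} apply to all of
them. The preimage of this null set under $\Pi$ is $\mu_v^a$-null. Let
$Y\in\Delta_0$ lie outside this preimage. By (C) we may suppose that $u/v$ tends
to the finite number $L$ along $\cF(Y)$.

Choose $I$ with $L\in I\subset[L-\eps,L+\eps]$. The set
$E=U_Y\cap\{u/v\notin I\}$ contains $E_\eps$ and is minimal-thin at $Y$. If
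there is a second point $Y'\in\Delta_0$ over $\xi$, then $E$ is also
minimal-thin at $Y'$, being disjoint from $U_{Y'}\in\cF(Y')$. Hence
$\mu^\xi(E^*)=0$, and the two propositions give (i) and (ii).

For (iii) it suffices to treat each rational $p$. Put $F_l=\{u>2^l\}$ for
$2^l>u(x_0)$. Then $x_0\notin b(F_l)$, and \eqref{rho} gives
$\int\rho_{F_l}\,d\omega\le2^{-l}u(x_0)$. As $p<1$, the functions
$$\Phi_N=\sum_{l\ge N}2^{(l+1)p}\rho_{F_l}$$
are $\omega$-integrable and decrease to $0$ a.e. By \eqref{mean},
$$M(gu^p1_{F_N};\xi,r)\le\sum_{l\ge N}2^{(l+1)p}M(s_{F_l};\xi,r)
\le J(\Phi_N\omega;\xi,r).$$
For a.e.\ $\xi$ the last member divided by $m(\xi,r)$ tends to $\Phi_N(\xi)$, by
the differentiation theorem. If $2^N>L$, then on $U_Y$
$$|u-L|^p\le\eps^p+2^{Np}1_{E_\eps}+u^p1_{F_N}.$$
By (i), the upper limit of $M(g|u-L|^p1_{U_Y};\xi,r)/m(\xi,r)$ is thus at most
$\eps^p+\Phi_N(\xi)$. Let $\eps\to0$ and $N\to\infty$.
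\end{proof}

The proof of (i) and (ii) applies to any function on $U$, at almost every point
where it has a finite minimal-fine limit. For solutions of the Dirichlet
problem the two sides need not be distinguished.

\begin{cor}
For any bounded Borel function $\phi$ on $\RR^n$ and $\omega$-a.e.\ $\xi$,
$$M\bigl(g\,|H\phi-\phi(\xi)|;\xi,r\bigr)=o\bigl(m(\xi,r)\bigr)\quad(r\to0).$$
\end{cor}

\begin{proof}
We may suppose $\phi\ge0$. By \eqref{push}, $H\phi$ has the limit
$L=\phi(\xi)$ at each point of $\Delta_0$ over a.e.\ $\xi$. Apply (i) and the
boundedness of $H\phi$.
\end{proof}

Where Harnack's inequality is available, the exceptional set disappears.

\begin{cor}\label{nt}
Let $U$ be a usual Greenian domain and let $u,v>0$ be harmonic. For
$\mu_v^a$-a.e.\ $Y\in\Delta_0$ and every $\delta>0$, the quotient $u(x)/v(x)$
tends to $L$ as $x\to\xi$ subject to
$$x\in U_Y\cap\Gamma_{\delta,1}(\xi),\qquad
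\dist(x,\partial U)\ge\delta|x-\xi|.$$
\end{cor}

\begin{proof}
Recall that $U^+=\{u_A>1/2\}$. The set $F=\{1/4<u_A<3/4\}$ is minimal-thin
a.e., so we may suppose $d_\xi(F)=0$. Let $\eps>0$, let $x$ be as stated, and
put $r=|x-\xi|$. By Harnack's inequality there is $\eta=\eta(n,\delta,\eps)>0$
such that, on the cap $\partial B(\xi,r)\cap B(x,\eta r)$, we have
$g\ge\delta\,m(\xi,r)/2$, the oscillation of $u_A$ is less than $1/4$, and $u/v$
varies by a factor at most $1+\eps$. For small $r$ the cap therefore contains a
point $y\notin F\cup E_\eps$. This point lies in the same set $U^\pm$ as $x$,
hence in $U_Y$. Thus $|u(y)/v(y)-L|\le\eps$, and the assertion follows.
\end{proof}

In an NTA domain $U_Y=U$. By the Carleson estimate and Harnack chains, every
nontangential region satisfies the conditions of Corollary \ref{nt} near its
vertex for some $\delta$. So the corollary contains the Fatou theorem of
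\cite{JK} for positive harmonic functions.

We finish with three examples of sharpness, all in usual domains.

\begin{example}\label{ex1}
\emph{The measure $\mu_v^a$ cannot be replaced by $\mu_v$.} Let
$$U=B(0,2)\setminus\{|x|\le1,\ x_n=|x|/2\},\qquad T=\{|x|<1,\ x_n>|x|/2\}.$$
Let $|x|^a\psi(x/|x|)$, with $a>1$, be the positive harmonic function in the
cone $x_n>|x|/2$ which vanishes on its boundary. Put
$w=(|x|^{2-n-a}-|x|^a)\psi$ on $T$ and $w=0$ on $U\setminus T$. Then $w$ is
subharmonic on $U$, and its Riesz measure $\tau$ has a bounded density on a
spherical cap. The function $v=w+G_U\tau$ is positive and harmonic, is bounded
on $U\setminus T$, and vanishes on $\partial U\setminus\{0\}$. Hence
$\min(v,1)$ is a potential and $\mu_v\perp\mu_1$.

By (C), $1/v\to0$ along $\cF(Y)$ for $\mu_v$-a.e.\ $Y$, and these filters must
converge to the origin. But $g=O(|x|^a)$ on $T$, whereas $g\ge c|x_n|$ near $0$
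in $\{x_n<0\}$. So $d_0(T)=0$, and $1/v$ is bounded away from $0$ on a set of
Green density $1$.
\end{example}

\begin{example}\label{ex2}
\emph{Assertion {\rm(iii)} fails for $p=1$, for every $n\ge2$.} For $j\ge1$ put
$\ell=2^{-j}$ and cut $(0,1)^{n-2}\times(-2\ell,-\ell)$ into $\ell^{2-n}$ open
cubes $Q\subset\RR^{n-1}$ of side $\ell$. Let $U$ be the union of $\{x_n>0\}$,
$\{x_1<0\}$ and all the tubes $T_Q=[0,\infty)\times Q$. Take $x_0$ in
$\{x_n>1\}$.

Let $\psi_Q$ be the first Dirichlet eigenfunction of $Q$, a product of sines
with maximum $1$, and put $\kappa=\pi\sqrt{n-1}/\ell$. The function $w_Q$ equal
to $\sinh(\kappa x_1)\psi_Q$ on $T_Q$ and to $0$ elsewhere is subharmonic on
$U$. Its Riesz measure $\tau_Q$ has the density $\kappa\psi_Q$ on
$\{0\}\times Q$. Thus
$$u_Q=(w_Q+G_U\tau_Q)\Big/\int g\,d\tau_Q$$
is positive and harmonic, with $u_Q(x_0)=1$. Expand $g$ in a sine series on
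$T_Q$. The first coefficient is a constant multiple of
$\ell^{2-n}\int g\,d\tau_Q$. Since $g\ge0$ and $|\sin kt|\le k\sin t$ on
$[0,\pi]$, the other terms add up to at most half the first term when
$x_1\ge C\ell$. There we get $gu_Q\ge c\,\ell^{2-n}\psi_Q^2$.

The function $u=\sum_jj^{-2}\ell^{n-2}\sum_Qu_Q$ is finite at $x_0$, hence
harmonic, and $gu\ge cj^{-2}\psi_Q^2$ on $T_Q\cap\{x_1\ge C\ell\}$. For $\xi$ in
$\Sigma=(1,2)\times(0,1)^{n-2}\times\{0\}$ and large $j$ it follows that
$$M(gu;\xi,3\cdot2^{-j})\ge cj^{-2}.$$
On the other hand, at almost every $\xi\in\Sigma$ for surface measure we have
$\omega(B(\xi,r))=O(r^{n-1})$, and so $m(\xi,r)=O(r)$. These points form a set
of positive harmonic measure, by comparison with the half-space, and
$M(gu;\xi,r)/m(\xi,r)$ is unbounded at each of them.

At the same points $u\to+\infty$ along a sequence $x\to\xi$ on the axes of the
tubes, with $\dist(x,\partial U)\ge c|x-\xi|$. So the Green cone cannot be
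omitted from Corollary \ref{nt}.
\end{example}

\begin{example}\label{ex3}
\emph{Assertion {\rm(ii)} fails for $\lambda=1$ when $n\ge3$.} Let $G$ be the
Newtonian kernel. We first construct a model measure for each integer $N\ge1$.
Fix a unit vector $e$ and put
$$D_k=B(2^ke,2^{k-3})\quad(0\le k\le N),\qquad
X=\{|y|\le2^{N+3},\ y\cdot e\ge-|y|/2\}.$$
If $\xi$ lies in the doubled ball $2D_k$ with $k\ge1$, and $x\in D_0$, then
\begin{equation}\label{geom}
\partial B(\xi,|x-\xi|)\subset B(\xi,|\xi|)\subset X.
\end{equation}
Let $\beta$ distribute the mass $2^{k(n-2)}$ uniformly on $D_k$ for each
$1\le k\le N$, and let $\beta'$ be its image under $y\mapsto-y$. Then
$$(G\beta-G\beta')(y)=\sum_{k=1}^N\psi(2^{-k}y),$$
where $\psi$ is a fixed odd function with
$|\psi(y)|\le C\min(|y|,|y|^{2-n})$. Hence $|G\beta-G\beta'|\le C_1$, with $C_1$
independent of $N$.

Let $\sigma_0$ be the equilibrium measure of $X$, with $G\sigma_0=1$ on $X$, and
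let $\beta''$ be the measure $\beta'$ swept on $X$. By Harnack's inequality in
$\RR^n\setminus X$, $\beta''$ is dominated by a multiple of $\sigma_0$. For
small $t>0$ the measure
$$\sigma=(1-(C_1+1)t)\,\sigma_0-t\beta''+t\beta$$
is therefore positive. The function $\gamma=1-G\sigma$ is continuous, is at
least $t$ everywhere, and is at most $(2C_1+1)t$ on $X$. After a slight
mollification, $\sigma$ has a bounded density and
$$\gamma\ge t\ \text{ on }\RR^n,\qquad
\gamma\le C_2t\ \text{ on }X\cup\supp\sigma,\qquad C_2=2C_1+2.$$
The support of $\sigma$ misses the closure of $2D_0$ and consists of $N+1$
disjoint compact pieces. One lies near $\partial X$. For $1\le k\le N$ the
$k$th piece lies in $2D_k$ and has the mass $t2^{k(n-2)}$. We take $t$ so small
that $C_2t\le1/4$ and $\theta_N:=t/\|\sigma\|\le N^{-2}$.

Let $(N_j)$ be a sequence in which each $N$ occurs
$\lceil N^{-2}/\theta_N\rceil$ times. Then
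\begin{equation}\label{series}
\sum_j\theta_{N_j}<+\infty,\qquad\sum_jN_j\theta_{N_j}=+\infty.
\end{equation}
We construct measures $\omega_j$ with bounded densities and compact supports
such that $g_j=G(.,x_0)-G\omega_j>0$. Start with a small multiple $\omega_0$ of
Lebesgue measure on a ball away from $x_0$. At step $j$ use the model with
$N=N_j$ and a grid of cubes of side $\ell$. For each cube $Q$ with centre $z_Q$
and $\omega_{j-1}(Q)>0$, define $a_Q$, $\ell_Q$ and $T_Q$ by
$$a_Q=g_{j-1}(z_Q),\qquad a_Q\ell_Q^{n-2}\|\sigma\|=\omega_{j-1}(Q),\qquad
T_Qy=z_Q+\ell_Qy.$$
To get $\omega_j$, replace the part of $\omega_{j-1}$ in each $Q$ by the
measure $a_Q\ell_Q^{n-2}(T_Q)_*\sigma$, which has the same mass.

As $\ell\to0$ we have $\ell_Q=O(\ell^{n/(n-2)})=o(\ell)$, and uniformly
\begin{equation}\label{step}
g_j=a_Q\,\gamma\circ T_Q^{-1}+o(1)\ \text{ on }Q,\qquad
g_j=g_{j-1}+o(1)\ \text{ off these cubes}.
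\end{equation}
Indeed, the new measure in $Q$ has the potential
$a_Q(G\sigma)\circ T_Q^{-1}$. Apart from this term, the cubes within distance
$\eta\ge\ell$ of a point contribute $O(\eta^2)$ to both $G\omega_j$ and
$G\omega_{j-1}$, and on the remaining cubes the kernel is uniformly continuous.
For small $\ell$, \eqref{step} shows that $g_j>0$ on $\supp\omega_j$, and hence
everywhere. It also shows that $g_j\le g_{j-1}+o(1)$ everywhere and that
$\max_{\supp\omega_j}g_j\le\frac12\max_{\supp\omega_{j-1}}g_{j-1}$.

Choose the sides $\ell$ successively, so that the errors and displacements in
all later steps add up to as little as the earlier steps require. Then
$\omega_j$ converges to a measure $\omega$ whose support is a Cantor set $F$.
The function $g=G(.,x_0)-G\omega$ is u.s.c., is $\ge0$, and vanishes on $F$.
Hence $g$ and $\omega$ are the Green function and the harmonic measure of
$U=\RR^n\setminus F$. For every cube of every step we also have
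\begin{equation}\label{final}
T_Q(2D_0)\subset U,\qquad g\ge a_Qt/2\ \text{ on }T_Q(D_0),\qquad
g\le2C_2a_Qt\ \text{ on }T_Q(X).
\end{equation}

Let $E$ be the union of all the balls $T_Q(D_0)$, and let $u$ be the sum of
their equilibrium potentials relative to $U$. By \eqref{final}, the term
belonging to a cube $Q$ of step $j$ is at $x_0$ at most
$Ca_Qt\ell_Q^{n-2}=C\theta_{N_j}\omega_{j-1}(Q)$. By \eqref{series}, $u$ is a
potential, so $L=0$ a.e. Clearly $u\ge1$ on $E$.

At each step $j$, a point $\xi\in F$ descends from one cube $Q$ and one piece
of $T_Q(\supp\sigma)$. Since masses are preserved, the labels of these pieces
are independent under $\omega/\|\omega\|$, and the $k$th piece has the
probability $\theta_{N_j}2^{k(n-2)}$. If the $k$th piece occurs, then
$\xi\in T_Q(2D_k)$. By \eqref{geom} and \eqref{final} we then have
$T_Q(D_0)\subset\Gamma_{\delta,1}(\xi)$ with $\delta=1/(5C_2)$. This ball
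contributes at least $c\,2^{-k(n-2)}$ to the Wiener series at $\xi$, and
different steps contribute to different terms. These lower bounds are
independent, uniformly bounded random variables with the means
$cN_j\theta_{N_j}$. By \eqref{series} their sum diverges almost surely. Thus
$W(\{u\ge1\}\cap\Gamma_{\delta,1}(\xi),\xi)=+\infty$ for $\omega$-a.e.\ $\xi$.
\end{example}

\end{document}
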